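\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\op{\operatorname}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Harish-Chandra theory for abstract representations]{Harish-Chandra theory for abstract representations of reductive groups over infinite fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be the group of rational points of a connected reductive group over an infinite field $F$ of characteristic $p>0$, viewed as an abstract group. Let $\Bbbk$ be an algebraically closed field of characteristic different from $p$, and suppose that $F$ is algebraic over $\mathbb{F}_p$ or that $|\Bbbk|>|F|$. We classify all irreducible $\Bbbk G$-modules in terms of the supercuspidal modules of Levi subgroups. We deduce that the module parabolically induced from an arbitrary irreducible module has finite length and is multiplicity free, and we determine all of its submodules. No finiteness condition is imposed on the modules. The results hold over every coefficient field of characteristic different from $p$ if a suitable central cocharacter is required to act by scalars on the inducing modules.
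\end{abstract}

\maketitle

\section{Introduction}

Since the work of Harish-Chandra, the irreducible representations of a reductive group have been organized in two steps. One sets aside the representations that do not come from a proper Levi subgroup, and one describes all the others by decomposing parabolically induced modules. For complex representations of finite reductive groups the decomposition is governed by Hecke algebras (cf.~\cite{HL}). For smooth complex representations of $p$-adic groups the basic tools are those of \cite{BZ}. For admissible mod $p$ representations of $p$-adic groups, the second step was completed by Abe, Henniart, Herzig and Vign\'eras \cite{AHHV}, after work of Herzig \cite{He} and Abe \cite{Abe}. In each of these theories the irreducible representations satisfy a strong finiteness condition.

No such condition is available for abstract representations of a reductive group over an infinite field. Xi \cite{Xi} began the study of these representations for groups over $\bar{\mathbb{F}}_q$ by inducing characters of a Borel subgroup. The irreducibility of the Steinberg module was proved in \cite{Xi} and \cite{Yang}. Chen and Dong determined the composition factors of the permutation module on the flag variety (cf.~\cite{CD1}, \cite{CD2}), and then, in cross characteristic, those of the module induced from any character \cite{CD3}. Later, Chen \cite{Ch} classified the irreducible modules with a Borel-stable line in the natural characteristic. Putman and Snowden \cite{PS} proved that the Steinberg module is irreducible over every infinite field, and Dong \cite{D1} decomposed the permutation module over every algebraically closed field. For $SL_2(\bar{\mathbb{F}}_p)$, the irreducible modules with a torus-stable line are determined in \cite{D2} and \cite{D3}, in characteristic other than $2$ and $p$. All these results concern modules induced from one-dimensional modules. For other inducing modules there is a sufficient condition for irreducibility in \cite[1.9]{Xi}, which applies in characteristic zero to unions of irreducible modules of finite subgroups. The problem of classifying all abstract irreducible modules is raised at the end of \cite{CD3}.

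Here we reduce that problem, in cross characteristic, to the supercuspidal case. Let ${\bf G}$ be any connected reductive group over an infinite field $F$ of characteristic $p>0$, and let $G={\bf G}(F)$. Let $\Bbbk$ be a field with $\op{char}\Bbbk\ne p$. In this introduction we assume the following condition, which guarantees Schur's lemma.
\begin{itemize}
\item[(S)] $\Bbbk$ is algebraically closed, and either $F$ is algebraic over $\mathbb{F}_p$ or $|\Bbbk|>|F|$.
\end{itemize}
For instance, one may take $\Bbbk=\mathbb{C}$ and any countably infinite $F$. For a set $K$ of simple roots, let $P_K$ be the standard parabolic subgroup, let $L_K$ be its Levi subgroup, and write $\Ind_K\tau=\Bbbk G\otimes_{\Bbbk P_K}\tau$ for an $L_K$-module $\tau$. An irreducible module is \emph{supercuspidal} if it is not a subquotient of a module parabolically induced from an irreducible module of a proper Levi subgroup. To a supercuspidal $L_K$-module $\sigma$ we attach a set $I(\sigma)$ of simple roots. For split ${\bf G}$ it consists of the simple roots $\alpha$ orthogonal to $K$ such that $\alpha^\vee(F^\times)$ acts trivially on $\sigma$. For $J\subset I(\sigma)$ we construct an explicit $G$-module $E(\sigma)_J$. Theorems \ref{class} and \ref{induced} give the following.
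\begin{enumerate}
\item The map $(K,\sigma,J)\mapsto E(\sigma)_J$ is a bijection from the set of such triples, with $\sigma$ taken up to isomorphism, onto the set of isomorphism classes of \emph{all} irreducible $\Bbbk G$-modules.
\item Let $\pi$ be \emph{any} irreducible module of a Levi subgroup $L_R$, and let $(K,\sigma,J_0)$ be its triple. Then $\Ind_R\pi$ has length $2^{|I(\sigma)\setminus R|}$. Its composition factors are the $E(\sigma)_J$ with $J\cap R=J_0$, and its submodules correspond to the families of such $J$ that are closed upwards.
\end{enumerate}
The case $F=\bar{\mathbb{F}}_q$, $R=\varnothing$ of (2) contains \cite[Theorem 3.1]{CD3}. The form of (1) is modelled on \cite{AHHV}, although the two settings and the proofs are different. In contrast with finite groups, two different pairs $(K,\sigma)$ never give a common composition factor, even when they are conjugate under the Weyl group.

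We now describe the method. The main obstacle is that $\Ind_K$ is not right adjoint to the Jacquet functor. A supercuspidal module can have nonzero Jacquet modules, and these are not known to have finite length. We therefore work with inducing modules that need not be irreducible, and only require that a suitable cocharacter act on them by scalars. Among these we single out the \emph{pure} modules. In a submodule of a module induced from a pure module, we find an explicit element in three steps. First we use the Mackey formula and a theorem of Putman and Snowden to obtain an element supported on torus-fixed points. Next we shrink its support with pairs of opposite root subgroups. Finally we fold it into an alternating sum. The first and third steps have counterparts for characters in \cite[Section 3]{CD3}. We then show, by noetherian induction on a lattice of cocharacters, that arbitrary subquotients of induced modules are controlled by the pure case.

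Section 2 fixes the notation and constructs the modules $E(\tau)_J$. Section 3 treats induction from pure modules, and Section 4 treats arbitrary subquotients. The classification is proved in Section 5. In Section 6 we decompose the module induced from any irreducible module and discuss supercuspidal modules.

\section{General setting}

From now on $F$ is an infinite field of characteristic $p>0$, and all modules are over a field $\Bbbk$ with $\op{char}\Bbbk\neq p$. Condition (S) is not assumed unless we say so. Algebraic $F$-groups are written in boldface and their groups of $F$-points in italics.

Let ${\bf G}$ be a connected reductive $F$-group, ${\bf S}$ a maximal split torus, ${\bf Z}$ its centralizer, and ${\bf B}={\bf Z}\ltimes{\bf U}$ a minimal parabolic subgroup. We write $\Phi$, $\Delta$ and $W$ for the relative root system, the set of simple roots and the Weyl group, and $Y$ for the lattice of cocharacters of ${\bf S}$. A subset $K\subset\Delta$ determines a subsystem $\Phi_K$, a subgroup $W_K$, and a standard parabolic subgroup $P_K=L_K\ltimes N_K$. We refer to \cite[\S21]{Bo} and \cite{BT} for the structure theory.

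For $\alpha\in\Phi$, let ${\bf U}_\alpha$ be the root subgroup, whose Lie algebra has the weights $\alpha$ and possibly $2\alpha$. The group $U_\alpha$ is infinite. Put $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ and $H_\alpha=Z\cap G_\alpha$. Both groups are normalized by $Z$. If ${\bf G}$ is split, then $H_\alpha=\alpha^\vee(F^\times)$. Every $u\in U_\alpha\setminus\{1\}$ can be written as
\begin{equation}\label{unu}
u=u'nu'',\qquad u',u''\in U_{-\alpha},\quad n\ \text{a representative of}\ s_\alpha .
\end{equation}
For $J\subset\Delta$, let $G_J$ be generated by the $G_\alpha$ with $\alpha\in J$. Then $L_J=ZG_J$ and $U\cap L_J\subset G_J$. If $J$ and $K$ are orthogonal, then $G_J$ and $G_K$ commute.

We choose representatives $\dot s_\alpha\in G_\alpha$ of the simple reflections and define $\dot w$ by means of a reduced expression of $w$. Thus $\dot w\in G_J$ whenever $w\in W_J$. For $\lambda\in Y$, $\alpha\in\Delta$ and $t\in F^\times$ we have $(\lambda-s_\alpha\lambda)(t)=\lambda(t)\dot s_\alpha\lambda(t)^{-1}\dot s_\alpha^{-1}\in H_\alpha$. So we can fix a positive multiple $\nu_\alpha\in Y$ of $\alpha^\vee$ with $\nu_\alpha(F^\times)\subset H_\alpha$.

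We say that $\lambda\in Y$ \emph{defines} $P_K$ if $\langle\alpha,\lambda\rangle$ is zero for $\alpha\in K$ and positive for $\alpha\in\Delta\setminus K$. In this case, for $w\in W$ and $\beta\in\Phi$, the group $U_\beta$ lies in ${}^wN_K$ if $\langle\beta,w\lambda\rangle>0$, lies in ${}^wL_K$ if $\langle\beta,w\lambda\rangle=0$, and meets ${}^wP_K$ trivially if $\langle\beta,w\lambda\rangle<0$.

An $L_K$-module $\tau$ is regarded as a $P_K$-module with trivial action of $N_K$, and we set
$$\Ind_K\tau=\Bbbk G\otimes_{\Bbbk P_K}\tau=\bigoplus_{gP_K\in G/P_K}g\otimes\tau .$$
The functor $\Ind_K$ is exact. The \emph{support} of an element $x$ is the finite set of cosets at which its component is nonzero. We write $\ev(x)\in\tau$ for its component at $P_K$. The map $\ev$ is $P_K$-linear and does not vanish on any nonzero $G$-submodule.

A cocharacter $\lambda$ \emph{acts by scalars} on a module if each $\lambda(t)$, $t\in F^\times$, does so. A \emph{$\lambda$-eigenvector} is a common eigenvector of the $\lambda(t)$. We use the following terms.
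\begin{itemize}
\item An $L_K$-module is \emph{homogeneous} if some cocharacter defining $P_K$ acts on it by scalars.
\item A $G$-module is \emph{subinduced} if it is a subquotient of $\Ind_K\tau$ for some $K\ne\Delta$ and some homogeneous $\tau$.
\item An irreducible $G$-module is \emph{supercuspidal} if it is not a subquotient of $\Ind_K\tau$ for any $K\neq\Delta$ and any \emph{irreducible} homogeneous $\tau$.
\end{itemize}
Every $G$-module is homogeneous, since $0$ defines $P_\Delta$. One-dimensional modules are homogeneous, and so are subquotients of homogeneous modules.

Under (S), every irreducible $L_K$-module $\tau$ is homogeneous, so that our definition of supercuspidal modules agrees with the one in Section 1. Indeed, if $\lambda$ defines $P_K$, then $\lambda(t)$ is central in $L_K$ and gives an element of the division algebra $\op{End}_{L_K}(\tau)$. If $F$ is algebraic over $\mathbb{F}_p$, this element has finite order. If $|\Bbbk|>|F|$, the division algebra has dimension less than $|\Bbbk|$, so it contains no rational function field over $\Bbbk$. In both cases the element is algebraic over $\Bbbk$, hence scalar.

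All these notions apply to a Levi subgroup $L_R$, with $R$ in place of $\Delta$. We then write $\Ind_K^R$ and say ``homogeneous in $L_R$''. We have $\Ind_R\Ind_K^R=\Ind_K$.

We write $V_N$ for the coinvariants of a group $N$ in a module $V$. Apart from the structure theory, the only result we quote is the following one. For $F=\bar{\mathbb{F}}_q$ it has predecessors in \cite{Yang} and \cite[Lemma 3.6]{CD3}.

\begin{theorem}[{Putman--Snowden \cite[\S1.7]{PS}}]\label{PSthm}
Let ${\bf N}$ be a smooth connected unipotent group over $F$ with an action of $\mathbb{G}_m$ whose weights on $\op{Lie}{\bf N}$ are positive. If a left ideal of $\Bbbk N$ is stable under $F^\times$ and is not contained in the augmentation ideal, then it equals $\Bbbk N$.
\end{theorem}

\begin{lemma}\label{eigen}
Let $\lambda\in Y$, and let ${\bf N}\subset{\bf G}$ be a smooth connected unipotent subgroup normalized by $\lambda$, with positive weights on $\op{Lie}{\bf N}$.

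\noindent$\op{(i)}$ The functor $V\mapsto V_N$ is exact.

\noindent$\op{(ii)}$ If $V$ is a module for $\lambda(F^\times)N$, then every nonzero $\lambda$-eigenvector of $V$ has nonzero image in $V_N$.
\end{lemma}

\begin{proof}
The group $N$ is nilpotent, of exponent a power of $p$, so its finitely generated subgroups are finite $p$-groups. Hence $v\in V$ has zero image in $V_N$ if and only if $\sum_{a\in A}av=0$ for some finite subgroup $A\subset N$. This condition does not depend on the ambient module, which gives (i). If $v$ is a $\lambda$-eigenvector, its annihilator in $\Bbbk N$ is stable under conjugation by $\lambda(F^\times)$. The element $\sum_{a\in A}a$ has augmentation $|A|\neq0$, so (ii) follows from Theorem \ref{PSthm}.
\end{proof}

\begin{lemma}\label{noncentral}
If a cocharacter $\nu$ that is not orthogonal to $K$ acts by scalars on an $L_K$-module $\tau$, then $\tau$ is a subinduced $L_K$-module.
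\end{lemma}

\begin{proof}
After conjugating by $W_K$ we may assume that $\langle\gamma,\nu\rangle\geq0$ for all $\gamma\in K$. Then $\nu$ defines $P_{K'}\cap L_K$ in $L_K$ for some $K'\subsetneq K$. Let $N=N_{K'}\cap L_K$. For $u\in N$ and $v\in\tau$, the vector $uv-v$ has zero image in $\tau_N$, so it is zero by Lemma \ref{eigen}. Thus $N$ acts trivially, and $\tau$ is a quotient of $\Ind_{K'}^K(\tau|_{L_{K'}})$.
\end{proof}

The next lemma is the usual Mackey formula (compare \cite{BZ}), with a record of homogeneity. Let $W(R,K)$ be the set of elements $w$ of minimal length in $W_RwW_K$. We write ${}^w\tau$ for the ${}^wP_K$-module $\dot w\otimes\tau$.

\begin{lemma}\label{mackey}
Let $K,R\subset\Delta$ and let $\tau$ be a homogeneous $L_K$-module. Then
$$(\Ind_K\tau)_{N_R}=\bigoplus_{w\in W(R,K)}C_w$$
as $L_R$-modules, where $C_w$ has the following properties.

\noindent$\op{(i)}$ If $\Phi_R\not\subset w\Phi_K$, then $C_w$ is a subinduced $L_R$-module.

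\noindent$\op{(ii)}$ If $\Phi_R=w\Phi_K$, then ${}^w\tau$ maps isomorphically onto $C_w$.
\end{lemma}

\begin{proof}
The elements supported on $P_RwP_K/P_K$ form the $P_R$-module induced from the module ${}^w\tau$ of the group
$$P_R\cap{}^wP_K=(L_R\cap{}^wP_K)\ltimes(N_R\cap{}^wP_K).$$
Let $C_w$ be its module of $N_R$-coinvariants. Then $C_w$ is induced from the $(L_R\cap{}^wP_K)$-module $\rho=({}^w\tau)_{N_R\cap{}^wP_K}$.

Let $\lambda$ define $P_K$ and act by scalars on $\tau$. By the minimality of $w$ we have $\langle\gamma,w\lambda\rangle\geq0$ for $\gamma\in R$. So $L_R\cap{}^wP_K$ is the standard parabolic subgroup of $L_R$ defined by $w\lambda$, and it is proper unless $\Phi_R\subset w\Phi_K$. Its unipotent radical $L_R\cap{}^wN_K$ acts trivially on $\rho$, and $w\lambda$ acts on $\rho$ by scalars. This proves (i). In (ii) we have $L_R={}^wL_K$ and $N_R\cap{}^wP_K\subset{}^wN_K$, so $C_w=\rho={}^w\tau$.
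\end{proof}

\begin{lemma}\label{support}
Every finite $N_R$-stable subset of $G/P_K$ is contained in $P_RP_K/P_K$.
\end{lemma}

\begin{proof}
As $N_R$ is normal in $P_R$, it suffices to show that the $N_R$-orbit of $wP_K$ is infinite for $1\neq w\in W(R,K)$. Choose $\alpha\in\Delta$ with $w^{-1}\alpha<0$. The minimality of $w$ gives $\alpha\notin R$ and $w^{-1}\alpha\notin\Phi_K$. Hence $U_\alpha\subset N_R$ and $U_\alpha\cap{}^wP_K=1$.
\end{proof}

For local fields, the following lemma and the extension of modules based on it appear in \cite[Section II]{AHHV}.

\begin{lemma}\label{generation}
For $D\subset\Delta$, the group $Z\cap G_D$ is generated by the $H_\alpha$ with $\alpha\in D$.
\end{lemma}

\begin{proof}
Let $H$ be generated by these $H_\alpha$, and let $\widetilde W$ be generated by $H$ and the $\dot s_\alpha$ with $\alpha\in D$. We have $\dot s_\alpha^2\in H_\alpha$, and $\dot s_\alpha z\dot s_\alpha^{-1}z^{-1}\in H_\alpha$ for $z\in Z$. So $H$ is normal in $\widetilde W$. Let $\alpha\neq\beta$ in $D$, let $m$ be the order of $s_\alpha s_\beta$, and let $n=\dot s_\beta\dot s_\alpha\dot s_\beta\cdots$ with $m-1$ factors. Let $\gamma\in\{\alpha,\beta\}$ be the next letter in this alternating word. Then $n^{-1}\dot s_\alpha n$ lies in $G_\gamma$ and represents $s_\gamma$, so $\dot s_\alpha n\in n\dot s_\gamma H_\gamma$. Thus the $\dot s_\alpha$ satisfy the Coxeter relations modulo $H$, and therefore $\widetilde W\cap Z=H$.

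Put $U'=U\cap L_D$ and let $\alpha\in D$. We have $G_\alpha U'\subset U'G_\alpha$ and $G_\alpha=H_\alpha U_\alpha\cup U_\alpha\dot s_\alpha H_\alpha U_\alpha$. If $n\in\widetilde W$, then after replacing $n$ by $\dot s_\alpha n$ if necessary we have $n^{-1}U_\alpha n\subset U'$, and so $G_\alpha n\subset U'\widetilde WU'$. Hence $U'\widetilde WU'$ is stable under left multiplication by $G_D$, and equals $G_D$. The Bruhat decomposition now gives $Z\cap G_D=Z\cap\widetilde W=H$.
\end{proof}

For an $L_K$-module $\tau$, define
$$I(\tau)=\{\alpha\in\Delta\mid \alpha\ \text{is orthogonal to}\ K\ \text{and}\ H_\alpha\ \text{acts trivially on}\ \tau\}.$$
Let $D\subset I(\tau)$. Then $G_D$ is normal in $L_{K\cup D}=L_KG_D$, and $L_K\cap G_D=Z\cap G_D$ acts trivially on $\tau$ by Lemma \ref{generation}. So the $P_K$-module $\tau$ extends uniquely to a $P_{K\cup D}$-module on which $G_D$ and $N_{K\cup D}$ act trivially. We denote this extension and its restrictions again by $\tau$.

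For $J\subset D$, put
$$\eta_J=\sum_{w\in W_J}(-1)^{\ell(w)}\dot w\in\Bbbk G .$$
Following the construction for characters in \cite{Xi} and \cite{CD3}, we define
$$\mathbb{M}(\tau)_J=\Bbbk G(\eta_J\otimes\tau)\subset\Ind_K\tau,\qquad
E_D(\tau)_J=\Bbbk G(\eta_J\otimes\tau)\subset\Ind_{K\cup(D\setminus J)}\tau .$$
When $D=I(\tau)$ we simply write $E(\tau)_J$. The corresponding modules of a Levi subgroup $L_R\supset L_K$, for which $I(\tau)$ is replaced by $I(\tau)\cap R$, are denoted by $\mathbb{M}^R(\tau)_J$ and $E^R(\tau)_J$. For $w\in W_D$, the element $\dot w$ normalizes $L_K=ZG_K$ and acts trivially on $\tau$. It follows that
\begin{equation}\label{embed}
\tau\rightarrow E_D(\tau)_J,\quad v\mapsto\eta_J\otimes v,\quad\text{is an embedding of}\ L_K\text{-modules}.
\end{equation}

An \emph{upper set} is a family $\mathcal{U}$ of subsets of $D$ such that $J\in\mathcal{U}$ and $J\subset J'\subset D$ imply $J'\in\mathcal{U}$. We put $\mathbb{M}(\tau)_{\mathcal{U}}=\sum_{J\in\mathcal{U}}\mathbb{M}(\tau)_J$. The next result extends \cite[Propositions 2.7 and 2.9]{CD3}.

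\begin{Prop}\label{filtration}
$\op{(i)}$ On the category of $L_K$-modules $\tau$ with $D\subset I(\tau)$, the functor $\tau\mapsto E_D(\tau)_J$ is exact, preserves sums of submodules, and takes nonzero modules to nonzero modules.

\noindent$\op{(ii)}$ If $J$ is a minimal member of an upper set $\mathcal{U}$, then $\mathbb{M}(\tau)_{\mathcal{U}}/\mathbb{M}(\tau)_{\mathcal{U}\setminus\{J\}}\simeq E_D(\tau)_J$. In particular, $\Ind_K\tau$ has a finite filtration whose quotients are the $E_D(\tau)_J$ with $J\subset D$, each taken once.
\end{Prop}

\begin{proof}
For $A\subset D$, put $\mathcal{B}_A=P_{K\cup D}/P_{K\cup A}$. There is an isomorphism
\begin{equation}\label{tensor}
\Bbbk P_{K\cup D}\otimes_{\Bbbk P_{K\cup A}}\tau\simeq\Bbbk\mathcal{B}_A\otimes\tau,\qquad g\otimes v\mapsto gP_{K\cup A}\otimes gv .
\end{equation}
Write $\mathcal{B}=\mathcal{B}_\varnothing$, let $b_0$ be its base point, and let $\op{pr}_A:\Bbbk\mathcal{B}\to\Bbbk\mathcal{B}_A$ be the natural map. Let $M_J\subset\Bbbk\mathcal{B}$ be the $P_{K\cup D}$-submodule generated by $\eta_Jb_0$, and let $E_J=\op{pr}_{D\setminus J}(M_J)$. Then $E_J\neq0$, and (\ref{tensor}) gives
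$$\mathbb{M}(\tau)_J=\Ind_{K\cup D}(M_J\otimes\tau),\qquad E_D(\tau)_J=\Ind_{K\cup D}(E_J\otimes\tau).$$
This proves (i), and reduces (ii) to the analogous statement for the $M_J$. Note that $M_{J'}\subset M_J$ if $J\subset J'$, and that $\op{pr}_A(M_J)=0$ if $A\cap J\neq\varnothing$.

Write each $b\in\mathcal{B}$ as $u\dot wb_0$ with $u\in U$ and $w\in W_D$. The element $w$ is unique. Set
$$\ell(b)=\ell(w),\qquad \mathscr{R}(b)=\{\alpha\in D\mid ws_\alpha<w\},\qquad e_b=u\dot w\eta_{\mathscr{R}(b)}b_0\in M_{\mathscr{R}(b)} .$$
Then $e_b-b$ is a combination of points of smaller length. If $A\cap\mathscr{R}(b)=\varnothing$, then $w$ is minimal in $wW_A$, and all other points of $\mathcal{B}$ with the same image in $\mathcal{B}_A$ as $b$ are longer than $b$. Consequently:
\begin{itemize}
\item[$(*)$] if $\op{pr}_A(y)=0$ and $b$ has maximal length in the support of $y$, then $A\cap\mathscr{R}(b)\neq\varnothing$.
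\end{itemize}
Let $0\neq y\in M_J$. Applying $(*)$ with $A=\{\alpha\}$ for each $\alpha\in J$, we see that $\mathscr{R}(b)\supset J$ for every $b$ of maximal length in the support of $y$. We subtract multiples of these $e_b$ and use induction on the length. This shows that $M_J$ is spanned by the $e_b$ with $\mathscr{R}(b)\supset J$.

Now let $J$ be minimal in $\mathcal{U}$. Every other member of $\mathcal{U}$ meets $D\setminus J$, so $\op{pr}_{D\setminus J}$ induces a surjection
$$\sum_{J'\in\mathcal{U}}M_{J'}\Big/\sum_{J'\in\mathcal{U}\setminus\{J\}}M_{J'}\longrightarrow E_J .$$
The left side is spanned by the $e_b$ with $\mathscr{R}(b)=J$. By $(*)$ with $A=D\setminus J$, no nontrivial combination of them is killed by $\op{pr}_{D\setminus J}$. So the surjection is an isomorphism.
\end{proof}

\begin{lemma}\label{transitive}
Let $K\subset R$ and let $\rho$ be an $L_K$-module which is homogeneous in $L_R$. If the $L_R$-module $E^R(\rho)_J$ is homogeneous in $G$, then so is $\rho$.
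\end{lemma}

\begin{proof}
Let $\mu$ define $P_K\cap L_R$ in $L_R$ and act by scalars on $\rho$. Let $\lambda$ define $P_R$ and act by scalars on $E^R(\rho)_J$. By (\ref{embed}), $\lambda$ acts by scalars on $\rho$. For large $m$, the cocharacter $m\lambda+\mu$ defines $P_K$.
\end{proof}

\section{Induction from pure modules}

For a nonzero $L_K$-module $\tau$, let $Y(\tau)\subset Y$ be the subgroup of cocharacters that act on $\tau$ by scalars. Both $Y(\tau)$ and $I(\tau)$ can only grow when $\tau$ is replaced by a nonzero subquotient. We call $\tau$ \emph{pure} if it is nonzero and homogeneous, and every nonzero submodule $\tau'\subset\tau$ satisfies
\begin{itemize}
\item[(P1)] $Y(\tau')=Y(\tau)$ and $I(\tau')=I(\tau)$;
\item[(P2)] $\tau'$ is not a subinduced $L_K$-module.
\end{itemize}
Nonzero submodules of pure modules are pure. Our aim in this section is the following theorem.

\begin{theorem}\label{pure}
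Let $\tau$ be a pure $L_K$-module and $J\subset I(\tau)$. Then every nonzero submodule of $\Ind_{K\cup(I(\tau)\setminus J)}\tau$ contains $E(\tau')_J$ for some nonzero submodule $\tau'\subset\tau$.
\end{theorem}

We fix the following notation for the section. Put $D=I(\tau)$, $Q=P_{K\cup(D\setminus J)}$ and $V=\Ind_{K\cup(D\setminus J)}\tau$. Let $\overline M$ be a nonzero submodule of $V$, and let $M$ be its inverse image under the natural surjection $\Ind_K\tau\to V$. Let
$$\phi:\Ind_K\tau\longrightarrow V\xrightarrow{\ \ev\ }\tau$$
be the composite map. It is $Q$-linear, and $\phi(M)\neq0$. Let $\lambda$ define $P_K$ and act on $\tau$ through a character $\chi:F^\times\to\Bbbk^\times$. Finally, put $W'=\{w\in W\mid w\Phi_K=\Phi_K\}$. The theorem rests on three lemmas.

\begin{lemma}\label{step1}
There is an element $y\in M$ supported on $W'P_K/P_K$ with $\phi(y)\neq0$.
\end{lemma}

\begin{lemma}\label{step2}
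There is an element $y\in M$ supported on $W_DP_K/P_K$ with $\phi(y)\neq0$.
\end{lemma}

\begin{lemma}\label{step3}
If $\overline M$ contains a nonzero element supported on $W_DQ/Q$, then it contains $\eta_J\otimes v$ for some nonzero $v\in\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pure}]
The image in $V$ of the element given by Lemma \ref{step2} satisfies the hypothesis of Lemma \ref{step3}. So $\eta_J\otimes v\in\overline M$ for some $v\neq0$. By (\ref{embed}), $\overline M$ contains $\eta_J\otimes\tau'$ with $\tau'=\Bbbk L_Kv$. Since $I(\tau')=D$, it contains $E(\tau')_J$.
\end{proof}

We turn to the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{step1}]
Write $(\Ind_K\tau)_{N_K}=\bigoplus_wC_w$ as in Lemma \ref{mackey}, and let $M_0$ be the image of $M$ in this module. Since $N_K$ acts trivially on $\tau$, the map $\phi$ factors through an $L_K$-linear map $\bigoplus_wC_w\to\tau$, which we also call $\phi$.

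Call $w\in W(K,K)$ \emph{good} if $w\in W'$ and $\lambda$ acts on ${}^w\tau$ through $\chi$. Let $w_1,\dots,w_r$ be the other elements of $W(K,K)$. Let $M_i\subset M_0$ consist of the elements whose components in $C_{w_1},\dots,C_{w_i}$ vanish. We claim that $\phi(M_r)\neq0$.

Otherwise there is an $i$ with $\tau':=\phi(M_{i-1})\neq0$ and $\phi(M_i)=0$. Put $w=w_i$. The submodule $\tau'$ of $\tau$ is a quotient of $M_{i-1}/M_i$, which embeds in $C_w$. By (P2) and Lemma \ref{mackey} we have $\Phi_K\subset w\Phi_K$, so $w\in W'$ and $C_w\simeq{}^w\tau$. The cocharacters in $wY(\tau)$ act by scalars on ${}^w\tau$, hence on $\tau'$. By (P1) we get $wY(\tau)\subset Y(\tau)$, and equality holds because $w$ has finite order. In particular $\lambda\in wY(\tau)$, so $\lambda$ acts by scalars on ${}^w\tau$. It acts through $\chi$ on the nonzero subquotient $\tau'$. Hence $w$ is good, a contradiction.

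By the claim and Lemma \ref{mackey}(ii), there is an element $y=\sum_{w\ \mathrm{good}}\dot w\otimes v_w$ of $\Ind_K\tau$ whose image lies in $M_0$ and which satisfies $\phi(y)\neq0$. It is a $\lambda$-eigenvector, and its image in $((\Ind_K\tau)/M)_{N_K}$ is zero. Lemma \ref{eigen}(ii) gives $y\in M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step2}]
Choose $y$ as in Lemma \ref{step1} with support of least cardinality. We identify a point $wP_K$ with the cocharacter $w\lambda$. If $\xi$ is in the support of $y$, then the roots orthogonal to $\xi$ are exactly those of $\Phi_K$, and $L_K$ fixes the point $\xi$.

Let $\alpha\in\Delta\setminus(K\cup D)$, let $x\in W_D$, and put $\beta=x\alpha$. We claim that
\begin{equation}\label{positive}
\langle\beta,\xi\rangle>0\quad\text{for every}\ \xi\ \text{in the support of}\ y .
\end{equation}
The group $H_\alpha$ acts nontrivially on the submodule $\Bbbk L_K\phi(y)$ of $\tau$. If $\alpha$ is orthogonal to $K$, this follows from (P1). If it is not, this follows from (P2) and Lemma \ref{noncentral}, applied to $\nu_\alpha$. Replacing $y$ by $ly$ with $l\in L_K$ does not change its support. So we may assume that $h\phi(y)\neq\phi(y)$ for some $h\in H_\alpha$.

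Every root in $W_D\alpha$ involves $\alpha$ with coefficient $1$. Hence $\beta\notin\Phi_K$, and $\langle\beta,\xi\rangle>0$ for all $\xi\in W_D\lambda$. Write $y=y^++y^-$, where $y^+$ (resp.\ $y^-$) is the sum of the components at the points $\xi$ with $\langle\beta,\xi\rangle>0$ (resp.\ $\langle\beta,\xi\rangle<0$). The map $\phi$ depends only on the components at points of $Q/P_K$, and the points $wP_K$ of $Q/P_K$ belong to $W_D\lambda$. Thus $\phi(y^+)=\phi(y)$.

The group $U_\beta$ fixes $y^+$, and $U_{-\beta}$ fixes $y^-$. As $y^+\equiv-y^-$ modulo $M$, the class of $y^+$ modulo $M$ is fixed by $G_\beta=\dot xG_\alpha\dot x^{-1}$. In particular it is fixed by $h'=\dot xh\dot x^{-1}\in Z$. So $y'=(h'-1)y^+$ lies in $M$, and its support is contained in that of $y^+$. Since $\dot x$ acts trivially on $\tau$, we have
$$\phi(y')=(h'-1)\phi(y)=(h-1)\phi(y)\neq0 .$$
The choice of $y$ forces $y^-=0$, which proves (\ref{positive}).

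Now let $\xi$ be in the support of $y$. Choose $x\in W_D$ with $\langle\alpha,x^{-1}\xi\rangle\geq0$ for all $\alpha\in D$. The cocharacter $x^{-1}\xi$ is orthogonal to $K$, because $W_D$ fixes $K$. By (\ref{positive}) it is positive on the remaining simple roots. So it is dominant, and therefore equals $\lambda$. Thus $\xi\in W_D\lambda$.
\end{proof}

The operators $f_\alpha$ in the next proof generate an action of the $0$-Hecke algebra; see \cite{No} and \cite{HT} for the related combinatorics. They play the role of the operators $\tau_i$ in \cite{CD1} and \cite{CD3}. Hecke operators are used in a similar way for mod $p$ Steinberg representations in \cite{GK}.

\begin{proof}[Proof of Lemma \ref{step3}]
Let $\mu$ define $Q$, and identify $W_DQ/Q$ with $\Omega=W_D\mu$. By (\ref{tensor}), the elements of $V$ supported on $P_{K\cup D}/Q$ form the module $\Bbbk[P_{K\cup D}/Q]\otimes\tau$, on which $G_D$ acts through the first factor. By hypothesis, $C=\overline M\cap(\Bbbk\Omega\otimes\tau)$ is nonzero. For $\alpha\in D$, define $f_\alpha:\Omega\to\Omega$ by
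$$f_\alpha\xi=\begin{cases}\xi&\text{if}\ \langle\alpha,\xi\rangle\geq0,\\ s_\alpha\xi&\text{if}\ \langle\alpha,\xi\rangle<0,\end{cases}$$
and let it act linearly on the first factor of $\Bbbk\Omega\otimes\tau$.

We first show that $f_\alpha C\subset C$. Let $y\in C$, and take $1\neq u=u'nu''\in U_\alpha$ as in (\ref{unu}). If $\langle\alpha,\xi\rangle\geq0$, then $u$ fixes the point $\xi$. Otherwise $u''$ fixes it, and $u\xi=u'(s_\alpha\xi)$. So $uy$ and $f_\alpha y$ have the same image in $V_{U_{-\alpha}}$. As $uy\in\overline M$, the image of $f_\alpha y$ in $(V/\overline M)_{U_{-\alpha}}$ is zero. Moreover, $f_\alpha y$ is fixed by $\nu_\alpha(F^\times)\subset H_\alpha$. Lemma \ref{eigen}(ii), applied to $-\nu_\alpha$ and ${\bf U}_{-\alpha}$, gives $f_\alpha y\in\overline M$.

Next we find a common eigenvector of the $f_\alpha$ in $C$. Let $\delta$ be a linear form that is positive on the simple coroots. Number the elements of $\Omega$ so that $\delta(\xi_1)\geq\delta(\xi_2)\geq\cdots$. Then $f_\alpha\xi_i=\xi_j$ with $j\leq i$. Let $i$ be the least index such that $C$ contains a nonzero element $y$ supported on $\{\xi_1,\dots,\xi_i\}$. For each $\alpha\in D$, one of $f_\alpha y-y$ and $f_\alpha y$ has no component at $\xi_i$, and is therefore zero.

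Write $y=\sum_\xi\xi\otimes v_\xi$ and put $A=\{\alpha\in D\mid f_\alpha y=0\}$. For $\alpha\in A$ we have $v_\xi=0$ if $\langle\alpha,\xi\rangle=0$, and $v_{s_\alpha\xi}=-v_\xi$ otherwise. For $\alpha\in D\setminus A$ we have $f_\alpha y=y$, so $\langle\alpha,\xi\rangle\geq0$ on the support of $y$. Thus the support is $W_A$-stable, and each $W_A$-orbit in it contains a point $\xi$ with $\langle\alpha,\xi\rangle\geq0$ for all $\alpha\in D$. The only such point of $\Omega$ is $\mu$. So the support is $W_A\mu$, and $\langle\alpha,\mu\rangle\neq0$ for $\alpha\in A$. This means that $A\subset J$ and $y=\eta_A\otimes v_\mu$. Finally,
$$\eta_J\otimes v_\mu=\sum_x(-1)^{\ell(x)}\dot xy\in\overline M,$$
where $x$ runs over a set of representatives of $W_J/W_A$.
\end{proof}

\section{Subquotients of induced modules}

We now pass from pure modules to all homogeneous modules, and from submodules to subquotients.

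\begin{theorem}\label{devissage}
Let $\tau$ be a homogeneous $L_K$-module. Then every nonzero subquotient of $\Ind_K\tau$ has a submodule isomorphic to $E(\rho)_{J'}$, where $\rho$ is a pure $L_{K'}$-module for some $K'\subset K$, and $J'\subset I(\rho)$.
\end{theorem}

\begin{proof}
We use induction on $|K|$, for all groups ${\bf G}$ at once. Call a nonzero $G$-module \emph{bad} if it has no submodule of the required form. Nonzero submodules of bad modules are bad. Call a homogeneous $L_K$-module $\tau$ a \emph{counterexample} if $\Ind_K\tau$ has a bad subquotient.

Suppose that counterexamples exist. Since $Y$ is noetherian and $\Delta$ is finite, we can choose a counterexample $\tau$ for which the pair $(Y(\tau),I(\tau))$ is maximal under inclusion. Put $D=I(\tau)$, and let $X$ be a bad subquotient of $\Ind_K\tau$. The filtration of Proposition \ref{filtration} induces one on $X$. Replacing $X$ by the first nonzero term, we may assume that $X$ is a subquotient of $\mathcal{E}(\tau)$, where $\mathcal{E}$ denotes the functor $E_D(-)_J$ for some $J\subset D$.

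\smallskip
\noindent{\it Step 1: choice of a presentation of $X$.} Write $X=A/C_0$ with $C_0\subset A\subset\mathcal{E}(\tau)$. By Zorn's lemma, there is a submodule $C\subset\mathcal{E}(\tau)$ that is maximal subject to $C\cap A=C_0$. Then $X$ embeds in $\mathcal{E}(\tau)/C$ and has nonzero intersection with each of its nonzero submodules.

By Proposition \ref{filtration}(i), there is a largest submodule $\tau_0\subset\tau$ with $\mathcal{E}(\tau_0)\subset C$, and $\mathcal{E}(\tau)/C$ is a quotient of $\mathcal{E}(\tau/\tau_0)$. The latter is a subquotient of $\Ind_K(\tau/\tau_0)$, so $\tau/\tau_0$ is a counterexample. By maximality it has the same pair $(Y,I)$ as $\tau$. We replace $\tau$ by $\tau/\tau_0$ and $C$ by $C/\mathcal{E}(\tau_0)$. We then have
\begin{equation}\label{notin}
\mathcal{E}(\tau')\not\subset C\quad\text{for every nonzero submodule}\ \tau'\subset\tau .
\end{equation}
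So the image of $\mathcal{E}(\tau')$ in $\mathcal{E}(\tau)/C$ contains a nonzero submodule of $X$. It follows that \emph{every nonzero submodule of $\tau$ is a counterexample}.

\smallskip
\noindent{\it Step 2: $\tau$ is pure.} Condition (P1) follows from Step 1 and maximality. Suppose that (P2) fails. Then a nonzero submodule $\tau'\subset\tau$ is a subquotient of $\Ind_{K_1}^K\rho_1$, where $K_1\subsetneq K$ and $\rho_1$ is homogeneous in $L_K$. We apply the induction hypothesis to the group $L_K$ and the subset $K_1$. It gives a submodule $\tau''\simeq E^K(\rho_2)_{J_2}$ of $\tau'$, where $K_2\subset K_1$ and $\rho_2$ is a nonzero $L_{K_2}$-module that is homogeneous in $L_K$.

As a submodule of $\tau$, the module $\tau''$ is homogeneous in $G$. By Lemma \ref{transitive}, so is $\rho_2$. Now $\Ind_K\tau''$ is a subquotient of $\Ind_K\Ind_{K_2}^K\rho_2=\Ind_{K_2}\rho_2$. By the induction hypothesis for $G$ and $K_2$, it has no bad subquotient. This contradicts Step 1.

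\smallskip
\noindent{\it Step 3: conclusion.} If $C$ were nonzero, Theorem \ref{pure} would contradict (\ref{notin}). So $C=0$ and $X\subset\mathcal{E}(\tau)$. By Theorem \ref{pure} again, $X$ contains $E(\tau')_J$ for a pure module $\tau'$. Hence $X$ is not bad, a contradiction.
\end{proof}

\begin{Cor}\label{strong}
An irreducible $G$-module is supercuspidal if and only if it is not subinduced.
\end{Cor}

\begin{proof}
One implication is immediate from the definitions. Conversely, let $V$ be an irreducible subquotient of $\Ind_K\tau$, with $K\neq\Delta$ and $\tau$ homogeneous. By Theorem \ref{devissage}, $V\simeq E(\rho)_J$ for a homogeneous $L_{K'}$-module $\rho$ with $K'\subset K$. By Proposition \ref{filtration}, $\rho$ is irreducible and $V$ is a subquotient of $\Ind_{K'}\rho$. So $V$ is not supercuspidal.
\end{proof}

\section{The classification}

A \emph{supercuspidal pair} of $G$ is a pair $(K,\sigma)$, where $K\subset\Delta$ and $\sigma$ is a supercuspidal $L_K$-module that is homogeneous in $G$. The last condition is automatic under (S). By Corollary \ref{strong} applied to $L_K$, the pair $(K,\sigma)$ is supercuspidal exactly when $\sigma$ is irreducible and pure.

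\begin{theorem}\label{class}
$\op{(i)}$ Let $(K,\sigma)$ be a supercuspidal pair and $J\subset I(\sigma)$. Then $E(\sigma)_J$ is irreducible, and it is contained in every nonzero submodule of $\Ind_{K\cup(I(\sigma)\setminus J)}\sigma$.

\noindent$\op{(ii)}$ Every irreducible $G$-module is isomorphic to $E(\sigma)_J$ for some supercuspidal pair $(K,\sigma)$ and some $J\subset I(\sigma)$.

\noindent$\op{(iii)}$ The isomorphism class of $E(\sigma)_J$ determines $K$, $J$ and the isomorphism class of $\sigma$.
\end{theorem}

For (iii) we need to recover $K\cup J$ from the module. By an \emph{$R$-piece} of a $G$-module we mean a nonzero $P_R$-submodule on which $N_R$ acts trivially and which is homogeneous as an $L_R$-module.

\begin{lemma}\label{piece}
Let $(K,\sigma)$ be a supercuspidal pair and $J\subset I(\sigma)$. Then $K\cup J$ is the smallest subset $R\subset\Delta$ such that $E(\sigma)_J$ has an $R$-piece. For $R=K\cup J$, every $R$-piece of $E(\sigma)_J$ embeds in $\Ind_K^R\sigma$.
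\end{lemma}

\begin{proof}[Proof of Theorem \ref{class}]
Part (i) is Theorem \ref{pure} for the irreducible pure module $\sigma$.

Let $V$ be an irreducible $G$-module. Theorem \ref{devissage}, with $K=\Delta$ and $\tau=V$, shows that $V\simeq E(\rho)_J$ with $\rho$ pure. By Proposition \ref{filtration}(i), $\rho$ is irreducible. This proves (ii).

Suppose that $E(\sigma)_J\simeq E(\sigma')_{J'}$, where $(K',\sigma')$ is another supercuspidal pair. By Lemma \ref{piece} we have $K\cup J=K'\cup J'=:R$, and there is a nonzero $L_R$-module $X$ that embeds in both $\Ind_K^R\sigma$ and $\Ind_{K'}^R\sigma'$. Put $N=N_{K'}\cap L_R$. The second embedding, followed by $\ev$, gives a surjection $X_N\to\sigma'$. By Lemma \ref{eigen}(i), $\sigma'$ is a subquotient of $(\Ind_K^R\sigma)_N$.

We apply Lemma \ref{mackey} in the group $L_R$. Being irreducible, $\sigma'$ is a subquotient of one summand $C_w$, where $w\in W_R$ is minimal in $W_{K'}wW_K$. As $\sigma'$ is not subinduced, $\Phi_{K'}\subset w\Phi_K$. But $W_R=W_K\times W_J$ preserves $\Phi_K$, so $K'\subset K$. By symmetry $K'=K$, and hence $J'=J$. The minimality of $w$ gives $w\in W_J$, so $\dot w$ acts trivially on the extension of $\sigma$. Thus $C_w\simeq{}^w\sigma\simeq\sigma$, and $\sigma'\simeq\sigma$.
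\end{proof}

\begin{proof}[Proof of Lemma \ref{piece}]
Put $T=K\cup(I(\sigma)\setminus J)$, so that $E(\sigma)_J\subset\Ind_T\sigma$. For $R\subset\Delta$, let $V(R)$ be the space of elements of $\Ind_T\sigma$ supported on $P_RP_T/P_T$. Since $P_R\cap P_T=P_{R\cap T}$, we have
\begin{equation}\label{VR}
V(R)\simeq\Bbbk P_R\otimes_{\Bbbk P_{R\cap T}}\sigma .
\end{equation}
Let $X$ be an $R$-piece of $E(\sigma)_J$. By Lemma \ref{support}, $X\subset V(R)$. As $X$ is $P_R$-stable, $\rho=\ev(X)$ is a nonzero $(P_R\cap L_K)$-submodule of $\sigma$. The unipotent radical $N_R\cap L_K$ of $P_R\cap L_K$ acts trivially on $\rho$. Some cocharacter defining $P_R$ acts on $\rho$ by scalars, and this cocharacter defines $P_R\cap L_K$ in $L_K$. So $\sigma$ is a quotient of $\Ind_{R\cap K}^K\rho$ with $\rho$ homogeneous in $L_K$. Since $\sigma$ is not subinduced, $K\subset R$.

Suppose that $\alpha\in J\setminus R$. The natural map $\Ind_T\sigma\to\Ind_{T\cup\{\alpha\}}\sigma$ kills $\eta_J\otimes\sigma$, hence kills $X$. On the other hand it is injective on $V(R)$, by (\ref{VR}) and the equality $R\cap(T\cup\{\alpha\})=R\cap T$. This contradiction shows that $J\subset R$.

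Finally let $R=K\cup J$. Then $R\cap T=K$, so $V(R)\simeq\Ind_K^R\sigma$ with trivial action of $N_R$. This gives the last assertion. Let $\lambda$ define $P_K$ and act by scalars on $\sigma$, and put $\mu=\sum_{w\in W_J}w\lambda$. Then $\mu$ is orthogonal to $K$ and to $J$. For $\alpha\in\Delta\setminus R$, each root in $W_J\alpha$ involves $\alpha$ with coefficient $1$, so $\langle\alpha,\mu\rangle>0$. Thus $\mu$ defines $P_R$. It acts by scalars on $\sigma$, because the $\dot w$ with $w\in W_J$ act trivially on $\sigma$. Being central in $L_R$, it acts by scalars on $V(R)$. Hence $V(R)\cap E(\sigma)_J$, which contains $\eta_J\otimes\sigma$, is an $R$-piece.
\end{proof}

\section{Conclusion and consequences}

Let $R\subset\Delta$, and let $\pi$ be an irreducible homogeneous $L_R$-module. Under (S), this is an arbitrary irreducible $L_R$-module. By Theorem \ref{class} for $L_R$, we can write $\pi\simeq E^R(\sigma)_{J_0}$ in a unique way, where $(K,\sigma)$ is a supercuspidal pair of $L_R$ and $J_0\subset I(\sigma)\cap R$. By Lemma \ref{transitive}, $(K,\sigma)$ is also a supercuspidal pair of $G$.

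\begin{theorem}\label{induced}
Put $A=I(\sigma)\setminus R$. The module $\Ind_R\pi$ has length $2^{|A|}$, and its composition factors are the pairwise nonisomorphic modules $E(\sigma)_{J_0\cup J}$ with $J\subset A$. Taking composition factors gives an isomorphism from its lattice of submodules onto the lattice of upper sets of subsets of $A$. In particular, $\Ind_R\pi$ has irreducible head $E(\sigma)_{J_0}$ and irreducible socle $E(\sigma)_{J_0\cup A}$, and it is irreducible if and only if $I(\sigma)\subset R$.
\end{theorem}

\begin{proof}
Put $D=I(\sigma)$. We begin with $\Ind_K\sigma$. By Proposition \ref{filtration} and Theorem \ref{class}, it has finite length and is multiplicity free, and the composition factors of $\mathbb{M}(\sigma)_{\mathcal{U}}$ are the $E(\sigma)_J$ with $J\in\mathcal{U}$.

Let $M$ be a submodule of $\Ind_K\sigma$, and let $\mathcal{U}$ be the family of all $J\subset D$ such that $E(\sigma)_J$ is a composition factor of $M$. Consider the image of $M$ in $\Ind_{K\cup(D\setminus J)}\sigma$. If it is nonzero, then $J\in\mathcal{U}$ by Theorem \ref{class}(i). If it is zero, then $E(\sigma)_J$ is a composition factor of $(\Ind_K\sigma)/M$, so $J\notin\mathcal{U}$. For $J\subset J'$, the map to $\Ind_{K\cup(D\setminus J)}\sigma$ factors through $\Ind_{K\cup(D\setminus J')}\sigma$. Hence $\mathcal{U}$ is an upper set. In a multiplicity free module of finite length, a submodule is determined by its composition factors. So $M=\mathbb{M}(\sigma)_{\mathcal{U}}$.

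Proposition \ref{filtration} for $L_R$ gives $\pi\simeq\mathbb{M}^R(\sigma)_{J_0}/\sum_J\mathbb{M}^R(\sigma)_J$, where $J_0\subsetneq J\subset D\cap R$. Since $\Ind_R$ is exact and $\Ind_R\mathbb{M}^R(\sigma)_J=\mathbb{M}(\sigma)_J$, we obtain
$$\Ind_R\pi\simeq\mathbb{M}(\sigma)_{J_0}\Big/\sum_{J_0\subsetneq J\subset D\cap R}\mathbb{M}(\sigma)_J=\mathbb{M}(\sigma)_{\mathcal{U}_1}/\mathbb{M}(\sigma)_{\mathcal{U}_2},$$
where $\mathcal{U}_1=\{J\subset D\mid J\supset J_0\}$ and $\mathcal{U}_2=\{J\subset D\mid J\cap R\supsetneq J_0\}$. The difference $\mathcal{U}_1\setminus\mathcal{U}_2$ consists of the sets $J_0\cup J$ with $J\subset A$. The submodules of $\Ind_R\pi$ correspond to the upper sets between $\mathcal{U}_2$ and $\mathcal{U}_1$, and all the assertions follow.
\end{proof}

Every irreducible $Z$-module is supercuspidal, and characters are homogeneous. So the case $R=\varnothing$ recovers \cite[Theorem 3.1]{CD3} over every coefficient field of characteristic different from $p$. The next two corollaries follow at once from Theorems \ref{class} and \ref{induced}.

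\begin{Cor}
Assume $\op{(S)}$. If an $L_R$-module $\tau$ has finite length $n$, then $\Ind_R\tau$ has length at most $2^{|\Delta\setminus R|}n$.
\end{Cor}

\begin{Cor}
Let $(K,\sigma)$ and $(K',\sigma')$ be supercuspidal pairs.

\noindent$\op{(i)}$ If no simple root is orthogonal to $K$, then $\Ind_K\sigma$ is irreducible. This applies to every maximal parabolic subgroup when $\Phi$ is irreducible of rank at least $2$.

\noindent$\op{(ii)}$ If $\Ind_K\sigma$ and $\Ind_{K'}\sigma'$ have a common composition factor, then $K=K'$ and $\sigma\simeq\sigma'$.
\end{Cor}

The classification also gives ways to recognize supercuspidal modules without considering subquotients.

\begin{Cor}\label{criterion}
Let $V$ be an irreducible $G$-module.

\noindent$\op{(i)}$ If $V_{N_K}=0$ for all $K\neq\Delta$, then $V$ is supercuspidal.

\noindent$\op{(ii)}$ If $V$ is not supercuspidal, then either some $G_\alpha$ with $\alpha\in\Delta$ acts trivially on $V$, or $V$ embeds in $\Ind_R\tau$ for some $R\neq\Delta$ and some $L_R$-module $\tau$. Under $\op{(S)}$ the converse holds.
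\end{Cor}

\begin{proof}
Suppose that $V$ is not supercuspidal. Then $V\simeq E(\sigma)_J$ for a supercuspidal pair $(K,\sigma)$ with $K\neq\Delta$. The map $\ev:V\to\sigma$ is nonzero and factors through $V_{N_K}$, which proves (i). Put $R=K\cup(I(\sigma)\setminus J)$, so that $V\subset\Ind_R\sigma$. If $R=\Delta$, then $V$ is the extension of $\sigma$, and $G_\alpha$ acts trivially for $\alpha\in\Delta\setminus K$. This proves the first part of (ii).

If $G_\alpha$ acts trivially, then $V$ is not supercuspidal by Lemma \ref{noncentral}, applied to $\nu_\alpha$, and Corollary \ref{strong}. Suppose instead that $V\subset\Ind_R\tau$ with $R\neq\Delta$. Take $0\neq\sum_ig_i\otimes v_i\in V$ with distinct cosets $g_iP_R$. We may assume that the $v_i$ generate $\tau$. Then $\tau$ has an irreducible quotient $\rho$, and the map $V\to\Ind_R\rho$ is nonzero, hence injective. Under (S), $\rho$ is homogeneous.
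\end{proof}

The converse of (i) is false. For $F=\mathbb{F}_q((t))$, the smooth complex Steinberg representation of $SL_2(F)$ has a nonzero Jacquet module. Each of its vectors is fixed by an open subgroup, and open subgroups have no finite orbit on $\mathbb{P}^1(F)$. By (ii), it is supercuspidal as an abstract module.

Supercuspidal modules are plentiful. The source used below is the Gelfand--Graev modules, which were introduced for $F=\bar{\mathbb{F}}_q$ in \cite[Section 4]{Xi}.

\begin{Cor}\label{many}
Suppose that $\Delta\neq\varnothing$ and that $\Bbbk$ contains a primitive $p$-th root of unity. Let $\psi:U\to\Bbbk^\times$ be a character that is nontrivial on $U_\alpha$ for all $\alpha\in\Delta$. Then every irreducible quotient of $\Bbbk G\otimes_{\Bbbk U}\psi$ is supercuspidal. There are at least $2^{|F|}$ isomorphism classes of supercuspidal $G$-modules.
\end{Cor}

\begin{proof}
Write such a quotient as $E(\sigma)_J\subset\Ind_T\sigma$, where $(K,\sigma)$ is a supercuspidal pair and $T=K\cup(I(\sigma)\setminus J)$. It contains a vector $v\neq0$ on which $U$ acts through $\psi$. By Lemma \ref{support} with $R=\varnothing$, we have $v\in1\otimes\sigma$. So $N_K$ fixes $v$, and therefore $K=\Delta$.

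The group $U$ maps onto $\prod_{\alpha\in\Delta}U_\alpha/U_{2\alpha}$, where $U_{2\alpha}=1$ if $2\alpha\notin\Phi$. Each factor is an $\mathbb{F}_p$-vector space of dimension $|F|$. Hence there are $2^{|F|}$ characters $\psi$ as above. Each $\Bbbk G\otimes_{\Bbbk U}\psi$ is cyclic, so it has an irreducible quotient. An irreducible $G$-module has dimension at most $|F|$, so it contains eigenvectors for at most $|F|$ characters of $U$. The last assertion follows.
\end{proof}

Theorem \ref{class} reduces the classification of irreducible modules in cross characteristic to that of the supercuspidal ones, which we do not classify. The assumption $\op{char}\Bbbk\neq p$ is necessary in Theorem \ref{induced}: for $\Bbbk=F=\bar{\mathbb{F}}_q$, a module induced from a character can have infinite length by \cite[Theorem 5.1]{CD3}. In the proofs of Theorems \ref{class} and \ref{induced}, the assumptions on the two characteristics enter only through Lemma \ref{eigen}. That lemma fails when $\op{char}F=0$, and we leave that case open.

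\end{document}
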